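# Exact line shape of Umklapp scattering in three-dimensional disordered media

Claude

*Autonomous unpublished manuscript*

ABSTRACT

*The Umklapp peaks reported in liquid lithium were explained by a one-dimensional picture, whose extension to three dimensions has relied on plane-wave modes. We derive the three-dimensional line shape in the acoustic limit, for stable elastic and viscoelastic networks with disorder of any strength. It is the diffraction peak convolved with an elementary function of the two complex sound velocities. For a sharp diffraction ring and moderately damped sound, the line splits into two peaks if and only if the shear loss angle exceeds the longitudinal one. In an elastic glass the two polarizations compensate each other and leave a plateau.*

In a crystal, every reciprocal lattice vector carries a replica of the acoustic phonons. Scopigno *et al.* (*1*) found similar replicas in a system without a lattice. Their constant-energy x-ray scans of liquid lithium show the Brillouin peak at $Q_0$ and further peaks near $G\pm Q_0$, where $G$ is the position of the First Sharp Diffraction Peak (FSDP). They interpreted these with a disordered chain, and expected the picture to survive qualitatively in three dimensions.

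In this Letter we prove that the replicas exist in three-dimensional disordered networks, determine their shape, and establish when they are peaks. The answer differs from that of the chain: short-range order fixes the position of the replicas, but shear dissipation decides whether they stand out as maxima.

The reason can be seen in an isotropic continuum, with acoustic matrix

$$A(p)=c_L^2\,pp^T+c_T^2\,(p^2-pp^T).\tag{1}$$

The velocities are complex if the medium is lossy. The FSDP is now a sphere, which on the scale $Q_0\ll G$ looks like a plane with normal $\mathbf e$. A scan at $Q=G+x$ collects all sound waves whose normal wave-vector component is $x$, and projects their displacements on $\mathbf e$. This gives

$$\int d^2p_\perp\,\mathbf e\cdot[A(x\mathbf e+p_\perp)-\omega^2]^{-1}\mathbf e=\pi\int_{x^2}^{\infty}\!dt\left[\frac{x^2/t}{c_L^2t-\omega^2}+\frac{1-x^2/t}{c_T^2t-\omega^2}\right]=\frac{\pi}{\omega^2}\Psi(x)+\text{const},\tag{2}$$

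$$\Psi(x)=(x^2-k_T^2)\ln(x^2-k_T^2)-x^2\ln(x^2-k_L^2),\qquad k_{L,T}=\omega/c_{L,T}.\tag{3}$$

The constant diverges logarithmically with the upper cutoff but does not depend on $x$. Unlike in the chain, the transverse waves contribute at leading order.

The convolution of sound waves with the static structure factor is due to Carpenter and Pelizzari (*2*), who assumed plane waves, and was refined by Ribeiro, Wilson and Madden (*3*). Buchenau applied sound-wave scattering of this kind to polycrystals and glasses (*4*), and the static limit of Eq. 3 is Warren's logarithmic cusp (*5*). The importance of transverse modes at large $Q$ is also known (*6*). The undamped version of Eq. 2 belongs to this earlier theory. However, the true modes have non-affine components, which are correlated with the structure that produces the FSDP and cannot be neglected in sound damping (*7*). To our knowledge, the convolution has not been derived in their presence, and no criterion for the splitting has been given.

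We consider identical atoms of mass $M$ at the points $r_j$ of a stationary random set of density $n$. Atoms are at least a unit length apart, and every ball of radius $r_0\ge1$ contains one. Two atoms form a bond if their distance is at most $r_1$, where $r_1\ge3r_0$. On ordered bonds put $(\nabla u)(j,k)=u_k-u_j$, and let $\Delta=\nabla^*\nabla$. The dynamical matrix is $D=\nabla^*K\nabla$. Here $K$ is a bounded operator of finite range on bond fields, jointly stationary with the positions and correlated with them in any way. We treat two stable cases:

- *Lossy:* $-\mathrm{Im}(u,Du)\ge c_0\|\nabla u\|^2$, and $\omega>0$.
- *Elastic:* $K$ is real symmetric, $D\ge c_0\Delta$, and $\mathrm{Im}\,\omega^2>0$, which represents a Lorentzian energy resolution.

Let $\mathbb E_0$ be the expectation given an atom at the origin, labelled $0$, and let $\langle\cdot\rangle$ be the average over the direction $\mathbf e$. For an operator $B$ define

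$$\chi_B(Q)=\Big\langle\mathbf e\cdot\mathbb E_0\sum_jB(0,j)\,e^{iQ\mathbf e\cdot r_j}\,\mathbf e\Big\rangle .\tag{4}$$

The classical one-phonon spectrum is $S(Q,\omega)=k_BTQ^2\,\mathrm{Im}\chi/(\pi M\omega)$, where $\chi$ is Eq. 4 for $B=(D-\omega^2)^{-1}$.

The acoustic limit is $\omega=\varepsilon\Omega$ with $\Omega$ fixed and $\varepsilon\to0$. For relaxing bonds, keeping $K$ fixed means keeping $\omega$ times the relaxation time fixed. In both cases there is a phase $\theta$ such that $H=e^{i\theta}D$ and $\zeta_1=-e^{i\theta}\Omega^2$ satisfy

$$\mathrm{Re}(u,Hu)\ge c\|\nabla u\|^2,\qquad \mathrm{Re}\,\zeta_1>0,$$

with $c>0$. In the lossy case take $\theta$ slightly above $\pi/2$, and in the elastic case take $\theta=(\pi-\arg\Omega^2)/2$.

To include an FSDP of width comparable to $Q_0$, we allow the network to depend on $\varepsilon$, with all the above constants fixed. Two conditions are needed. The first concerns only small wave vectors, and the second only the static structure.

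**(B)** For every $p$ and every $\zeta$ with $\mathrm{Re}\,\zeta>0$,
$$\varepsilon^2\sum_j(H+\zeta\varepsilon^2)^{-1}(0,j)\,e^{i\varepsilon p\cdot r_j}\to g_\zeta(p)=[e^{i\theta}A(p)+\zeta]^{-1}$$
in $\mathbb E_0$-mean square, with $A$ as in Eq. 1 and $\mathrm{Re}(e^{i\theta}c_{L,T}^2)>0$. Also, $n^{-1}\varepsilon^3\sum_j\varphi(\varepsilon r_j)\to\int\varphi$ in mean square for every Schwartz function $\varphi$.

**(P)** There is a finite measure $\nu$ such that the rotationally averaged structure factor obeys $\int f((k-G)/\varepsilon)\,S(k)\,dk\to\int f\,d\nu$ for every continuous $f$ of compact support.

Thus $\nu$ is the shape of the FSDP, and its mass is the area of the peak.

**Theorem 1.** *Under (B) and (P), uniformly for bounded $x$ and $x'$,*

$$\chi(G+\varepsilon x)-\chi(G+\varepsilon x')\;\to\;\frac1{8\pi^2n\Omega^2}\int\nu(dy)\,[\Psi(x-y)-\Psi(x'-y)],\tag{5}$$

*where $\Psi$ is evaluated with $k_{L,T}=\Omega/c_{L,T}$. Moreover $\chi=O(\ln(1/\varepsilon))$ in this range. If the network is independent of $\varepsilon$, ergodic and statistically isotropic, then (B) and (P) always hold, and $\nu$ is a point mass equal to the weight of the ring $|k|=G$.*

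The logarithmic bound allows $Q^2$, and any smooth form factor, to be evaluated at $G$. Eq. 5 therefore describes the constant-energy scan itself, on a flat background.

The difficulty is that the signal is no larger than the response on the atomic scale, where continuum elasticity fails. We shall show that the short-distance response is flat in $Q$. For the rest, the average over directions reduces the problem to a mean-square estimate of the Green function.

All operators below commute with translations of the configuration. At fixed $\varepsilon$, resolvent kernels decay exponentially by the Combes–Thomas estimate (*8*), which justifies the rearrangements of sums. We use Campbell's formula and its consequence $\mathbb E_0\sum_jf(0,j)=\mathbb E_0\sum_jf(j,0)$ for translation-invariant $f$ (*9*). The latter makes $\tau(B)=\mathbb E_0\,\mathrm{tr}B(0,0)$ a trace. Put

$$\|B\|_2^2=\tau(B^*B),\qquad\|B\|_r^2=\mathbb E_0\sum_j|r_j|^2|B(0,j)|^2,\qquad N(B)^2=\|B\|_2(\|B\|_2+\|B\|_r).$$

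Then $\|B^*\|_2=\|B\|_2$ and $\|BB'\|_2\le\|B\|\,\|B'\|_2$, where $\|\cdot\|$ is the operator norm. Also $\|B\|_r=\|[r,B]\|_2$. Constants $C$ never depend on $\varepsilon$.

**Lemma 1.** *For $Q,Q'\in[G/2,2G]$,*

$$|\chi_{BB'}(Q)|\le CN(B)N(B'),$$
$$|\chi_{BB'}(Q)-\chi_{BB'}(Q')|\le C|Q-Q'|^{1/2}\big[\|B\|_rN(B')+N(B)\|B'\|_r\big].$$

*Proof.* Let $\hat z(k)=\sum_jz_je^{ik\cdot r_j}$. Choose a function supported in a ball of radius $1/2$ whose Fourier transform has modulus at least $1$ for $|k|\le2G+1$. Its translates to the atoms have disjoint supports. Plancherel's theorem gives the first of the inequalities

$$\int_{|k|\le2G+1}|\hat z|^2\le C\|z\|^2,\qquad\sum_j|f(r_j)|^2\le C\int|f|^2 .\tag{6}$$

The second is its dual, valid when $\hat f$ is supported in the unit ball.

Along each ray, apply the one-dimensional bounds $\sup|f|^2\le C\|f\|(\|f\|+\|f'\|)$ and $|f(Q)-f(Q')|^2\le|Q-Q'|\,\|f'\|^2$. Averaging over $\mathbf e$ gives trace inequalities of the kind used in scattering theory (*10*):

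$$\langle|\hat z(Q\mathbf e)|^2\rangle\le C\|z\|(\|z\|+\|rz\|),\qquad\langle|\hat z(Q\mathbf e)-\hat z(Q'\mathbf e)|^2\rangle\le C|Q-Q'|\,\|rz\|^2.\tag{7}$$

Moving the origin to the intermediate atom of the product, we have

$$\chi_{BB'}(Q)=\mathbb E_0\Big\langle\mathbf e\cdot\Big(\sum_iB(i,0)e^{-iQ\mathbf e\cdot r_i}\Big)\Big(\sum_jB'(0,j)e^{iQ\mathbf e\cdot r_j}\Big)\mathbf e\Big\rangle.\tag{8}$$

Both claims follow from Eq. 7 and the Cauchy–Schwarz inequality. ∎

We also need two geometric facts. For a Schwartz function $\varphi$ and $\ell\ge1$, write $\varphi_\ell(r)=\ell^{-3}\varphi(r/\ell)$. Then

$$\sum_{i,j}|\varphi_\ell(r_i-r_j)|\,|u_i-u_j|^2\le C\ell^2\|\nabla u\|^2.\tag{9}$$

To see this, attach a nearest atom to each site of $\mathbb Z^3$. Atoms attached to adjacent sites are equal or bonded, and every atom is equal or bonded to the atom of its nearest site. Eq. 9 then reduces to the bound $\sum_y|v(y+h)-v(y)|^2\le C|h|^2\|\nabla v\|^2$ on $\mathbb Z^3$.

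Comparing $u$ with its local average in Eq. 9 gives $\|u\|\le C\ell\|\nabla u\|+C\ell^{-3/2}\|u\|_1$. Optimized in $\ell$, this is Nash's inequality, which implies $e^{-t\Delta}(j,j)\le Ct^{-3/2}$ (*11*). Integration against $te^{-t/R^2}dt$ yields

$$T_R^2(j,j)\le CR,\qquad T_R=(\Delta+R^{-2})^{-1},\quad R\ge1.\tag{10}$$

The next bounds are averaged over the source atom. Such averaging is the known substitute for pointwise bounds, which fail for elliptic systems (*12*).

**Lemma 2.** *Let $\mathcal G=(H+\zeta R^{-2})^{-1}$, with $R\ge1$ and fixed $\zeta$, $\mathrm{Re}\,\zeta>0$. Then*

$$\|\mathcal G\|\le CR^2,\quad\|\nabla\mathcal G\|+\|\mathcal G\nabla^*\|\le CR,\quad\|\mathcal G\|_2\le CR^{1/2},\quad\|\mathcal G\|_r\le CR^{3/2}.$$

*In particular $N(\mathcal G)\le CR$. If $\ell\ge1$ and $\|Fu\|\le C\min(\|u\|,\ell\|\nabla u\|)$, then $\|F\mathcal G\|_2^2\le C(\ell R)^{1/2}$. The same statements hold for $\mathcal G^*$.*

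*Proof.* Coercivity gives $\mathcal G=T_R^{1/2}BT_R^{1/2}$ with $\|B\|\le C$, and hence the operator bounds. For a bounded function $f=f(\Delta)\ge0$,

$$\|f^{1/2}\mathcal G\|_2^2=\tau(B^*fT_RBT_R)\le C\|fT_R\|_2\|T_R\|_2 .$$

With $f=1$, Eq. 10 gives the bound on $\|\mathcal G\|_2$.

Next take $f=\min(1,\ell^2\Delta)$. Splitting $u$ at the spectral value $\ell^{-2}$ shows that $\|Fu\|\le C\|f^{1/2}u\|$. Since $fT_R\le2T_\ell$, the bound on $F\mathcal G$ follows.

Finally, finite range gives $[r,H]=B_1\nabla+\nabla^*B_2$ with bounded $B_1,B_2$. Therefore $[r,\mathcal G]=-\mathcal G[r,H]\mathcal G$ satisfies $\|[r,\mathcal G]\|_2\le CR\|\mathcal G\|_2$. ∎

*Proof of Theorem 1.* We begin with short distances. The operators $U_R=(H+R^{-2})^{-1}$ obey $U_R-U_{R/2}=3R^{-2}U_RU_{R/2}$. Iterate this until $R\in[1,2)$, and regard the last term as a product with the identity. Summing Lemmas 1 and 2 over the scales gives

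$$|\chi_{U_R}(Q)-\chi_{U_R}(Q')|\le C(R|Q-Q'|)^{1/2},\qquad|\chi_{U_R}|\le C\ln 2R .\tag{11}$$

Fix $\Lambda\ge1$, put $\zeta_2=\Lambda^2$, and let $\mathcal G_{1,2}=(H+\zeta_{1,2}\varepsilon^2)^{-1}$. Then

$$(D-\omega^2)^{-1}=e^{i\theta}\mathcal G_1,\qquad\mathcal G_1=\mathcal G_2+(\zeta_2-\zeta_1)\,\varepsilon^2\mathcal G_1\mathcal G_2.\tag{12}$$

The lemmas and Eq. 11 give $\chi=O(\ln(1/\varepsilon))$. They also show that $\mathcal G_2$ contributes at most $C(|x-x'|/\Lambda)^{1/2}$ to the left side of Eq. 5, with $C$ independent of $\Lambda$. Until the last step, constants may now depend on $\Lambda$.

We next replace each factor of $\mathcal G_1\mathcal G_2$ by a continuum kernel. Let $\mathcal G$ be either factor, and $g$ the corresponding $g_\zeta$. Choose a real radial $\varphi$ whose transform is smooth, supported in the unit ball and equal to $1$ near $0$. For fixed $L\ge1$ put $\ell=1/(L\varepsilon)$ and define

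$$\Pi(i,j)=n^{-1}\varphi_\ell(r_i-r_j),\qquad\mathcal G^\flat(i,j)=n^{-1}h(r_i-r_j),\qquad\hat h(q)=\hat\varphi(\ell q)\,\varepsilon^{-2}g(q/\varepsilon).$$

Let $\gamma(q)=\sum_k\mathcal G(0,k)e^{iq\cdot r_k}$. The row of $\mathcal G\Pi-\mathcal G^\flat$ at the origin consists of samples of a band-limited function. By Eq. 6,

$$\|\mathcal G\Pi-\mathcal G^\flat\|_2^2\le\frac C\varepsilon\int_{|p|\le L}\mathbb E_0|\varepsilon^2\gamma(\varepsilon p)-g(p)|^2\,d^3p=o(1/\varepsilon).$$

The last step uses (B) and dominated convergence. The integrand is bounded because $\|\mathcal G\|\le C\varepsilon^{-2}$ can be applied to a plane wave truncated to a large box.

For the remaining part, let $m$ be multiplication by $m_i=\sum_j\Pi(i,j)$, and let $P=\ell^{-2}T_\ell$. Write

$$1-\Pi=F+(1-m)P,\qquad F=(m-\Pi)+(1-m)(1-P).$$

By Eq. 9, $F$ satisfies the hypothesis of Lemma 2. By Eq. 10,
$$\|(1-m)P\|_2^2\le C\ell^{-3}\,\mathbb E_0|1-m_0|^2=o(\varepsilon^3).$$
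Here the density limit in (B) passes to $\mathbb E_0$ by Campbell's formula, since the smoothed density has gradient $O(L\varepsilon)$. Applying both bounds to $(1-\Pi)\mathcal G^*$ and taking adjoints, we obtain

$$\varepsilon\|\mathcal G-\mathcal G^\flat\|_2^2\le CL^{-1/2}+o(1).\tag{13}$$

We have $|g|\le C(1+|p|)^{-2}$ and $|\nabla g|\le C(1+|p|)^{-3}$. Hence $\int|h|^2\le C/\varepsilon$ and $\int r^2|h|^2\le C/\varepsilon^3$, uniformly in $L$. By Eq. 6 the same bounds hold for $\|\mathcal G^\flat\|_2^2$ and $\|\mathcal G^\flat\|_r^2$. Thus $\varepsilon N(\mathcal G^\flat)\le C$ and $\varepsilon N(\mathcal G-\mathcal G^\flat)\le CL^{-1/8}+o(1)$. Lemma 1 now gives, uniformly in $Q\in[G/2,2G]$,

$$\varepsilon^2\big|\chi_{\mathcal G_1\mathcal G_2}-\chi_{\mathcal G_1^\flat\mathcal G_2^\flat}\big|\le CL^{-1/8}+o(1).$$

The continuum product still involves three atoms, and we must reduce it to a pair correlation. By Eq. 8, $\chi_{\mathcal G_1^\flat\mathcal G_2^\flat}=n^{-2}\mathbb E_0Y(0)$, where

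$$Y(y)=\Big\langle\mathbf e\cdot\sum_{i,j}h_1(r_i-y)\,h_2(y-r_j)\,e^{iQ\mathbf e\cdot(r_j-r_i)}\,\mathbf e\Big\rangle .$$

This is a stationary random function. By Eqs. 6 and 7, $|Y|\le C\varepsilon^{-2}$ in every configuration. Its spectrum lies in $|q|\le2/\ell$, so $Y=Y*\psi_\ell$ for an even Schwartz function $\psi$ with $\hat\psi=1$ on the ball of radius $2$. Campbell's formula and (B) give

$$\mathbb E_0Y(0)=\mathbb E\Big[Y(0)\,n^{-1}\sum_j\psi_\ell(r_j)\Big]=\mathbb EY(0)+o(\varepsilon^{-2}).$$

Let $S(d^3k)$ be the Fourier transform of $\mathbb E_0\sum_j\delta_{r_j}$. A second use of Campbell's formula gives

$$n^{-2}\,\mathbb EY(0)=\frac1{8\pi^3n}\Big\langle\int S(d^3k)\;\mathbf e\cdot(\hat h_1\hat h_2)(Q\mathbf e-k)\,\mathbf e\Big\rangle.\tag{14}$$

We can now take the limits. The resolvent identity gives
$$(\zeta_2-\zeta_1)\varepsilon^2\hat h_1\hat h_2(q)=\hat\varphi(\ell q)^2\varepsilon^{-2}(g_{\zeta_1}-g_{\zeta_2})(q/\varepsilon).$$
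This matrix is isotropic, so $S$ may be replaced in Eq. 14 by its rotational average. Put $Q=G+\varepsilon x$ and $|k|=G+\varepsilon y$. On the support of the integrand,
$$Q\mathbf e-k=\varepsilon[(x-y)\mathbf e+p_\perp]+O(\varepsilon^2),$$
and the surface element of the sphere is $\varepsilon^2d^2p_\perp[1+O(\varepsilon)]$.

Let $\varepsilon\to0$, using (P). Then let $L\to\infty$, using $g_{\zeta_1}-g_{\zeta_2}=O((1+p^2)^{-2})$. Uniformly for bounded $x$,

$$(\chi_{\mathcal G_1}-\chi_{\mathcal G_2})(G+\varepsilon x)\to\frac1{8\pi^3n}\int\nu(dy)\int d^2p_\perp\;\mathbf e\cdot(g_{\zeta_1}-g_{\zeta_2})\big((x-y)\mathbf e+p_\perp\big)\,\mathbf e .$$

Subtract the same expression at $x'$. The term $g_{\zeta_2}$ contributes at most $C|x-x'|/\Lambda$, because $|\nabla g_{\zeta_2}|\le C(\Lambda+|p|)^{-3}$ with $C$ independent of $\Lambda$. The term $e^{i\theta}g_{\zeta_1}=(A-\Omega^2)^{-1}$ is evaluated by Eq. 2. Letting $\Lambda\to\infty$ proves Eq. 5.

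It remains to treat a fixed ergodic isotropic network. Condition (P) follows from dominated convergence, and the density limit from the mean ergodic theorem. For the first part of (B) we adapt the corrector method (*13*). We use fields of the form $e^{iq\cdot r_j}$ times a stationary field, normed by their root-mean-square value per atom. Truncation to large boxes shows that coercivity and the operator bounds also hold for such fields.

Put $K'=e^{i\theta}K$, fix $p$ and a vector $v$, and let $l_j=i(p\cdot r_j)v$. By the Lax–Milgram lemma, there is a unique $W$ in the closure of the gradients of stationary fields for which the stress $\sigma=K'(\nabla l+W)$ satisfies $\nabla^*\sigma=0$. Given $\eta>0$, choose a stationary $\xi$ with $\|\nabla\xi-W\|\le\eta$, and set $u_j=e^{i\varepsilon p\cdot r_j}(v+\varepsilon\xi_j)$. Giving each bond the phase of its first atom, we find

$$K'\nabla u=\varepsilon e^{i\varepsilon p\cdot r}[\sigma+O(\eta)+O_\eta(\varepsilon)],\qquad\nabla^*(e^{i\varepsilon p\cdot r}\sigma)=\varepsilon e^{i\varepsilon p\cdot r}[t+O(\varepsilon)],$$

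where $t_j=i\sum_kp\cdot(r_k-r_j)\,\sigma(k,j)$.

Define $A(p)$ by $\mathbb E_0t=e^{i\theta}A(p)v$. It is quadratic in $p$, so isotropy forces the form of Eq. 1. Moreover $e^{i\theta}v^*Av=(\nabla l+W,\sigma)$. This is the limit of $\varepsilon^{-2}(\nabla u,K'\nabla u)$ as $\varepsilon\to0$ and then $\eta\to0$. Its real part is therefore at least $c\|\nabla l+W\|^2$. The increment of $l+\xi$ between the atoms attached to sites adjacent along axis $\mu$ has mean $ip_\mu v$. Hence $|p||v|\le C\|\nabla l+W\|$, and $\mathrm{Re}(e^{i\theta}c_{L,T}^2)>0$.

By ergodicity, only constant stationary fields have zero gradient. Thus $t-\mathbb E_0t=\nabla^*Z+O(\eta)$ for some stationary $Z$. Collecting terms,

$$(H+\zeta\varepsilon^2)u=\varepsilon^2e^{i\varepsilon p\cdot r}(e^{i\theta}A+\zeta)v+\varepsilon^2\rho+\varepsilon\nabla^*\rho',\qquad\|\rho\|+\|\rho'\|\le C\eta+C_\eta\varepsilon .$$

Apply the resolvent and the operator bounds of Lemma 2. Letting $\varepsilon\to0$ and then $\eta\to0$ proves (B). ∎

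We now turn to the shape of the line. For a sharp ring it is proportional to $J(x)=\mathrm{Im}[\Psi(x)/\Omega^2]$. In the lossy case, define the loss angles by $c_{L,T}^2=|c_{L,T}|^2e^{-i\delta_{L,T}}$.

**Theorem 2.** *(a) In the elastic case, with $c_T\le c_L$, $J$ decreases strictly with $|x|$. At perfect resolution,*

$$\frac{\Omega^2J}{\pi}=\begin{cases}k_T^2,&|x|<k_L,\\ k_T^2-x^2,&k_L<|x|<k_T,\\ 0,&|x|>k_T.\end{cases}$$

*(b) In the lossy case, let $0<\delta_L\le\pi/4$, $0<\delta_T<\pi$ and $|c_T|\le|c_L|$. If $\delta_T\le\delta_L$, then $J$ decreases strictly with $|x|$. If $\delta_T>\delta_L$, then $x=0$ is a strict local minimum, and the maximum is attained at points $\pm x_*$ with $0<x_*<|k_L|$. As $\delta_L\to0$ at fixed $k_T$ and $|k_L|$, we have $x_*\to|k_L|$.*

*Proof.* Put $s=x^2$, $a=k_L^2$ and $b=k_T^2$. Then $d\Psi/ds=\ln(s-b)-\ln(s-a)-a/(s-a)$.

In case (a) this can be written as

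$$\frac1{\Omega^2}\frac{d\Psi}{ds}=-\frac1{c_L^2s-\Omega^2}-\int_{c_T^2}^{c_L^2}\frac{dw}{w\,(ws-\Omega^2)} .$$

The imaginary part is negative because $\mathrm{Im}\,\Omega^2>0$. The limiting profile follows from $\mathrm{Im}\ln(s-a)\to-\pi$ for $s<a$, and likewise for $b$.

In case (b), let $\alpha=\arg(s-\bar a)$ and $\beta=\arg(s-\bar b)$. Both lie in $(0,\pi)$ and decrease with $s$. We have

$$\Omega^2\frac{dJ}{ds}=\alpha+s\alpha'-\beta,\qquad\Omega^2\frac{dJ}{ds}\Big|_{s=0}=\delta_T-\delta_L.\tag{15}$$

First let $s\ge|a|$, so that $\alpha\le(\pi-\delta_L)/2$. The law of sines in the triangle $0,s,\bar a$ gives

$$\alpha+s\alpha'=\alpha-\frac{\sin\alpha\,\sin(\alpha+\delta_L)}{\sin\delta_L}.$$

As a function of $\alpha$, the right side vanishes at $0$. Its derivative $1-\sin(2\alpha+\delta_L)/\sin\delta_L$ is first negative and then positive. At $\alpha=(\pi-\delta_L)/2$ its value is $\tfrac12[\pi-\delta_L-\cot(\delta_L/2)]$, which is negative for $\delta_L\le\pi/4$. Hence $dJ/ds<0$ for all $s\ge|a|$. With Eq. 15, this proves the splitting for $\delta_T>\delta_L$.

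Now let $0<s<|a|$ and $\delta_T\le\delta_L$. For $0\le t\le1$, the function $\arg(t-e^{-i\delta})$ decreases in $t$. It also decreases in $\delta$, since its $\delta$-derivative is $(t\cos\delta-1)/|t-e^{-i\delta}|^2$. As $|b|\ge|a|$, it follows that $\beta\ge\alpha$, and again $dJ/ds<0$.

Finally, as $\delta_L\to0$, we have $\alpha\to\pi$ and $\alpha'\to0$ uniformly on compact subsets of $[0,|a|)$, while $\beta\le\pi-\delta_T$. So $J$ increases there, and $x_*\to|k_L|$. ∎

The plateau in case (a) comes from an exact compensation. Longitudinal waves alone give an intensity proportional to $x^2$ for $|x|<k_L$, with the two maxima expected from the chain. Transverse waves give $k_T^2-x^2$ with the same coefficient, whatever the ratio of the velocities. Only steps remain at $G\pm Q_0$.

Shear losses upset this balance. For $\delta_L\to0$, $\mathrm{Im}\Psi$ rises by at least $\delta_Tk_L^2$ between the centre and $x=\pm k_L$, where it drops by $\pi k_L^2$. The convergence in Theorem 1 is uniform, so for $\delta_T>\delta_L$ the microscopic spectrum has a maximum on each side of the ring for all small $\varepsilon$. For $\delta_T\le\delta_L$, any side maxima have vanishing height.

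The longitudinal modulus is the bulk modulus plus $4/3$ of the shear modulus. The criterion therefore says that shear must be lossier than compression. Furthermore, the continuation of $dJ/ds$ to $\mathrm{Im}\,s>0$ has a pole at $k_L^2$ and a branch point at $k_T^2$. An ideal scan across a sharp ring thus determines both complex velocities, without an intensity calibration.

A finite width of the FSDP cannot create side peaks when the peak is symmetric and unimodal. Indeed, if $J$ decreases with $|x|$ and $\nu$ has such a density, the slope of the line at $x>0$ is proportional to
$$\int_0^\infty J'(u)\,[\nu(x-u)-\nu(x+u)]\,du\le0.$$

For a Lorentzian FSDP of half-width $\varepsilon\Gamma$, the convolution is elementary. Choose $\mathrm{Im}\,k_{L,T}>0$, put $\kappa_{L,T}=-ik_{L,T}$, and let

$$f(z)=(\kappa_T^2-z^2)\ln(\kappa_T+z)+z^2\ln(\kappa_L+z).$$

Then $\Psi(x)=f(ix)+f(-ix)$, and $f'$ is bounded and analytic for $\mathrm{Re}\,z\ge0$. By Poisson's formula, the convolution replaces $\Psi$ by $f(\Gamma+ix)+f(\Gamma-ix)$, up to a constant. In the lossy case the centre is a dip when $\mathrm{Im}f''(\Gamma)<0$, that is, when

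$$\delta_T-\delta_L>\Gamma\,\mathrm{Re}\Big(\frac6{k_L}-\frac4{k_T}\Big)+O(\Gamma^2).$$

Both alternatives of Theorem 2 occur in non-crystalline networks. Take an isotropic, mixing, saturated random packing with spacing $3$. Take also an independent Gaussian field with covariance $\sin(Gr)/(Gr)$, where $\sin G\ne0$. Give each atom a partner at unit distance in a random direction, with a probability that increases strictly with the local field. The structure factor dominates the spectrum of the mean density conditioned on the field. The first Hermite component of that density is non-zero and lies on $|k|=G$, so the structure has a sharp ring.

On this structure, any lossy pair $c_L^2,c_T^2$ can be realized. Interpolate the displacements locally by a rule that is exact for affine fields, and use the form $n\int(c_T^2|\mathrm{curl}\,u|^2+c_L^2|\mathrm{div}\,u|^2)$. Adding a lossy penalty on local deviations from affine motion makes the network stable. Uniform strains remain in equilibrium, so $W=0$ and the velocities are the prescribed ones.

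In conclusion, the Umklapp line of a disordered network obeys Eq. 5 in the acoustic limit, however strong the disorder and its correlation with the structure. For a single ergodic isotropic network this holds with no further hypothesis. For families with an FSDP of finite width, it follows from the small-wave-vector condition (B). The result concerns the one-phonon response about fixed positions. It omits multiphonon scattering and the decay of the density pattern itself, and it gives no rate of convergence. The lithium scans of Ref. (*1*) extend to $Q_0=G/2$, outside this limit, and we claim neither a fit to them nor a consequence for transport. Within the acoustic regime, the theory predicts that a line with a sharp diffraction ring changes from a plateau to a doublet as shear relaxation sets in.

REFERENCES

1. T. Scopigno, M. D'Astuto, M. Krisch, F. Sette, G. Ruocco, *Observation of Umklapp processes in non-crystalline materials*, arXiv:cond-mat/0010048 (2000).
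2. J. M. Carpenter, C. A. Pelizzari, Phys. Rev. B **12**, 2391 and 2397 (1975).
3. M. C. C. Ribeiro, M. Wilson, P. A. Madden, J. Chem. Phys. **108**, 9027 (1998).
4. U. Buchenau, Solid State Commun. **32**, 1329 (1979); Z. Phys. B **58**, 181 (1985); see also arXiv:1402.7237.
5. B. E. Warren, Acta Cryst. **6**, 803 (1953).
6. *Low-frequency vibrational spectroscopy of glasses*, arXiv:2101.03782; X. Y. Li *et al.*, *Observation of high-frequency transverse phonons in metallic glasses*, arXiv:2006.04369.
7. G. Szamel, E. Flenner, arXiv:2107.14254.
8. J. M. Combes, L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
9. G. Last, M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).
10. S. Agmon, L. Hörmander, J. Analyse Math. **30**, 1 (1976).
11. J. Nash, Amer. J. Math. **80**, 931 (1958); E. A. Carlen, S. Kusuoka, D. W. Stroock, Ann. Inst. H. Poincaré Probab. Statist. **23**, 245 (1987).
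12. J. G. Conlon, A. Giunti, F. Otto, arXiv:1602.05625.
13. S. M. Kozlov, Mat. Sbornik **109**, 188 (1979); G. C. Papanicolaou, S. R. S. Varadhan, Colloq. Math. Soc. János Bolyai **27**, 835 (1981).
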